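# A short proof of the characterizations of the weighted Hardy space $H^1_L(w)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martell and Prisuelos-Arribas proved that the weighted Hardy space of a complex divergence form elliptic operator can be defined equivalently by molecules, by six families of conical square functions, or by two non-tangential maximal functions. We give a short proof of the full theorem. One chain of energy inequalities, with one cutoff function, produces a molecular decomposition from any of these functionals, for the heat and Poisson semigroups together. The proof uses no good-$\lambda$ inequality, no change of aperture theorem, no extrapolation, and no weighted $L^p$ bound for the conical square functions of the operator.

## 1. The theorem

Let $L=-\operatorname{div}A\nabla$ on $\mathbb R^n$, where $A$ is a bounded measurable complex matrix with $\operatorname{Re}A\xi\cdot\bar\xi\ge c|\xi|^2$. Let $(p_-,p_+)\ni2$ be the maximal open interval of exponents $p\in(1,\infty)$ for which $e^{-tL}$ is uniformly bounded on $L^p$. For $w\in A_\infty$ put
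$$r_w=\inf\{r\ge1:w\in A_r\},\qquad \mathcal W=\{p\in(p_-,p_+):w\in A_{p/p_-}\cap RH_{(p_+/p)'}\}.$$

**Functionals.** Let $\Gamma(x)=\{(y,t):|x-y|<t\}$. For a function $F$ on $\mathbb R^{n+1}_+$ write $F(t)=F(\cdot,t)$ and
$$\mathcal AF(x)=\Big(\iint_{\Gamma(x)}|F|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\qquad 
\mathcal NF(x)=\sup_{(y,t)\in\Gamma(x)}\Big(t^{-n}\int_{B(y,t)}|F(z,t)|^2dz\Big)^{1/2}.$$
Let $u$ be either $u_H(t)=e^{-t^2L}f$ or $u_P(t)=e^{-t\sqrt L}f$, and define
$$Nf=\mathcal Nu,\quad S_kf=\mathcal A\big((t^2L)^ku\big),\quad G_kf=\mathcal A\big(t\nabla_y(t^2L)^ku\big),\quad \mathcal G_kf=\mathcal A\big(t\nabla_{y,t}(t^2L)^ku\big).\tag{1}$$
Here $k\ge1$ for $S_k$, and $k\ge0$ for $G_k$ and $\mathcal G_k$. We write $N_H$ and $N_P$ when the semigroup matters.

**Molecules.** For a cube $Q$ put $Q_i=2^{i+1}Q$, $C_1(Q)=4Q$, and $C_i(Q)=2^{i+1}Q\setminus2^iQ$ for $i\ge2$. A *$(w,p,\varepsilon,M)$-molecule* is a function $m$ in the range of $L^M$ in $L^p(w)$ such that, for some cube $Q$ of side $\ell$,
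$$\sum_{i\ge1}2^{i\varepsilon}w(Q_i)^{1-1/p}\sum_{j=0}^M\big\|1_{C_i(Q)}(\ell^2L)^{-j}m\big\|_{L^p(w)}<1.\tag{2}$$
Let $\|f\|_{\rm mol}\in[0,\infty]$ be the infimum of $\sum|\lambda_l|$ over all representations $f=\sum\lambda_lm_l$ by such molecules that converge in $L^p(w)$.

The space $H^1_{L,p,\varepsilon,M}(w)$ is the completion of $\{f\in L^p(w):\|f\|_{\rm mol}<\infty\}$. For $T$ in (1), the space $H^1_{T,p}(w)$ is the completion of $\{f\in L^p(w):Tf\in L^1(w)\}$ in the norm $\|Tf\|_{L^1(w)}$.

**Theorem** ([MP2, Theorems 3.9–3.11]). *Let $w\in A_\infty$, $p\in\mathcal W$, $\varepsilon>0$, and let $M\in\mathbb N$ satisfy $M>\frac n2\big(r_w-\frac1{p_-}\big)$. Let $T$ be any functional in (1), for either semigroup. Then*
$$\|Tf\|_{L^1(w)}\approx\|f\|_{\rm mol}\qquad\text{for all }f\in L^p(w).$$
*All the spaces $H^1_{T,p}(w)$ and $H^1_{L,p,\varepsilon,M}(w)$, for all admissible $T,p,\varepsilon,M$, are canonically isomorphic.*

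### Previous work

The unweighted theory is due to Hofmann and Mayboroda [HM]. Weighted versions under different hypotheses, with molecules in unweighted spaces, are in [BCKYY].

The only proof of the theorem above that I know is the one in [MP2]. It relies on the weighted theory of conical square functions built in the companion paper [MP1]. The extension to exponents below one in [P] follows the same lines.

For the heat semigroup, Cao, Mayboroda and Yang [CMY] replaced the boundary integrals of [HM] by cutoff functions. Lin, Yang, Yang and Yuan [LYYY] obtained the heat maximal characterization over ball quasi-Banach function spaces, using a good-$\lambda$ inequality and extrapolation.

### What is new

The contribution is the proof. We show that
$$\|f\|_{\rm mol}\lesssim\|Tf\|_{L^1(w)}\lesssim\|Nf\|_{L^1(w)},\qquad
\|N_Pf\|_{L^1(w)}\lesssim\|N_Hf\|_{L^1(w)}\lesssim\|f\|_{\rm mol},\tag{3}$$
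where $T$ and $N$ use the same semigroup. Three observations make this short.

1. Multiplied by successive powers of one cutoff, each of $u,\ t\nabla u,\ t^2Lu,\ t^3\nabla Lu,\dots$ controls the next in $L^2$ (Lemma 1). This replaces the separate comparison theorems in [MP1, MP2].
2. Hence the level sets of any functional in (1) yield atoms with a Carleson measure bound (Proposition 2). These atoms give both of the first two inequalities in (3). This replaces the two good-$\lambda$ arguments and the two molecular constructions of [MP2].
3. Only $N_H$ has to be tested on general molecules, and a pointwise bound suffices for it.

Several devices are borrowed:

- Energy estimates over unions of cones go back to [FS2], and the use of cutoffs there to [Me] and [CMY].
- Building atoms from level sets of the maximal function in this way follows Wilson's argument for harmonic functions [W]. The stopping time is that of tent space theory [CMS].
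- The second half of Lemma 1 is a local form of the idea in [HM, Lemma 5.4].
- Estimating molecules by duality, and comparing the two semigroups by subordination, are as in [HM, MP2].

No result of [HM], [MP1] or [MP2] is used.

## 2. Background

Implicit constants never depend on functions, cubes or levels. Let $\mathcal M$ be the centered Hardy–Littlewood maximal operator and $\mathcal M_qg=(\mathcal M|g|^q)^{1/q}$. The norms $\|\cdot\|_q$ and the pairing $\langle\cdot,\cdot\rangle$ are unweighted. For functions on $\mathbb R^{n+1}_+$ put
$$\mathcal VF(y)=\Big(\int_0^\infty|F(y,t)|^2\frac{dt}t\Big)^{1/2},\qquad \|F\|^2=\iint|F|^2\frac{dy\,dt}t .$$
We cite the following standard facts. None concerns Hardy spaces or conical square functions.

**(a) Weights and maximal functions** [GR, FS1]. If $r>r_w$, then $\mathcal M$ is bounded on $L^r(w)$, and $w(sQ)\lesssim s^{nr}w(Q)$ for $s\ge1$. Also $w(\mathbb R^n)=\infty$, and the $A_r$ and reverse Hölder conditions self-improve. Acting in $y$, the operator $\mathcal M$ is bounded on $L^{q_1}(\mathbb R^n;L^{q_2}(dt/t))$ for $1<q_1,q_2<\infty$.

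**(b) Off-diagonal estimates** [A; AM3, Proposition 3.3]. Let $p_-<q_1\le q_2<p_+$ and $k\ge0$. If $g$ is supported in $E$, then
$$\|(t^2L)^ke^{-t^2L}g\|_{L^{q_2}(E')}\lesssim t^{n/q_2-n/q_1}e^{-c\,d(E,E')^2/t^2}\|g\|_{q_1}.$$
For $q_2=2$ the same bound holds for $t\nabla e^{-t^2L}$. These facts apply also to $L^*$, with $p_\pm(L^*)=(p_\mp)'$.

**(c) Functional calculus** [AM3, Proposition 3.4, Remark 3.5, Theorem 4.2]. For $p\in\mathcal W$, the operators $e^{-tL}$ extend to a bounded analytic $C_0$-semigroup on $L^p(w)$, consistently in $p$ and $w$. On this space $L$ has a bounded $H^\infty$ calculus of angle less than $\pi/2$. It is also injective there, because $e^{-tL}\to0$ strongly on $L^2$ as $t\to\infty$, and hence weakly on $L^p(w)$. By [CDMY, §6] we therefore have the vertical estimate
$$\|\mathcal V(\psi(t^2L)f)\|_{L^p(w)}\lesssim\|f\|_{L^p(w)},\qquad \psi(z)=z^ke^{-z},\ \ z^ke^{-2z},\ \ z^ke^{-\sqrt z}\quad(k\ge1).\tag{4}$$
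The same holds for $L^*$ on the dual space $L^{p'}(w^{1-p'})$, by [AM1, Lemma 4.4]. If $\psi$ is a product of such functions, Calderón's formula holds in $L^2$ [Mc]:
$$\int_0^\infty\psi(t^2L)f\,\frac{dt}t=\Big(\int_0^\infty\psi(t^2)\frac{dt}t\Big)f.$$

**(d) Subordination.** We have $e^{-t\sqrt L}=\int_0^\infty e^{-s^2t^2L}\,d\mu(s)$, where $d\mu=\pi^{-1/2}s^{-2}e^{-1/(4s^2)}ds$ is a probability measure.

### Choice of exponents

By (a), we can fix $a\in(p_-,\min(2,p))$ and $b\in(\max(2,p),p_+)$ such that
$$w\in A_{p/a}\cap RH_{(b/p)'},\qquad 2M+n/a>nr_w .$$
Any larger $b<p_+$ would also do. Then $\mathcal M_a$ is bounded on $L^p(w)$. By Hölder's inequality and the reverse Hölder condition, every cube $Q$ satisfies
$$\frac1{w(Q)}\int_Q|g|\,w\le\Big(\frac1{w(Q)}\int_Q|g|^pw\Big)^{1/p}\lesssim|Q|^{-1/b}\|g\|_{L^b(Q)}.\tag{5}$$

### Local averages

Put
$$[g]_{x,t}=t^{-n/2}\|g\|_{L^2(B(x,2t))},\qquad \mathcal E_{q,t}g(x)=\Big(t^{-n}\int e^{-|x-y|/t}|g(y)|^qdy\Big)^{1/q}.$$
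Clearly $\mathcal NF(x)\le\sup_t[F(t)]_{x,t}$ and $[g]_{x,t}\lesssim\mathcal E_{2,t}g(x)$. Split $g$ over the annuli $jt\le|y-x|<(j+1)t$ and apply (b). This gives, for $p_-<q\le2$,
$$[(t^2L)^ke^{-t^2L}g]_{x,t}+[t\nabla e^{-t^2L}g]_{x,t}\lesssim\mathcal E_{q,t}g(x)\lesssim\mathcal M_qg(x).\tag{6}$$

### The equation for data in $L^p(w)$

We have
$$\mathcal E_{a,t}g(x)\lesssim\inf_{B(x,t)}\mathcal M_ag\lesssim w(B(x,t))^{-1/p}\|g\|_{L^p(w)}.$$
So (6) with $q=a$ extends by density to $g\in L^p(w)$. With doubling, it gives a $\gamma>0$ such that for every ball $B$
$$\|e^{-t^2L}g\|_{W^{1,2}(B)}\le C_B(1+t^{-\gamma})\|g\|_{L^p(w)}.$$
(For $t>1$, factor out $e^{-L}$.) Since $\int s^{-\gamma}d\mu<\infty$, the Poisson operators also map $L^p(w)$ continuously into $W^{1,2}_{\rm loc}$.

Both semigroups are analytic on $L^p(w)$. Factoring out the semigroup at a small fixed time, we see that $u_k=L^ku$ lies in $C^\infty((0,\infty);W^{1,2}_{\rm loc})$ and depends continuously on $f\in L^p(w)$. Hence the following identities, valid for $f\in L^2$, hold for all $f\in L^p(w)$:
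$$-\operatorname{div}A\nabla_yu_k=u_{k+1}\ \text{ weakly},\qquad \partial_tu_k=-2tu_{k+1}\ \text{ (heat)},\qquad \partial_t^2u_k=u_{k+1}\ \text{ (Poisson)}.\tag{7}$$

## 3. A chain of energy inequalities

Fix $f\in L^p(w)$ and either semigroup. For $k\ge0$ put
$$F_{2k}=t^{2k}u_k,\qquad F_{2k+1}=t\nabla_yF_{2k}.$$

**Lemma 1.** *Let $0\le\eta\le1$ be Lipschitz with compact support in $\mathbb R^{n+1}_+$, and suppose $t|\nabla_{y,t}\eta|\le5\cdot1_Z$ a.e. for a measurable set $Z$. Put $X_0=\|1_Zu\|$ and $X_j=\|\eta^jF_j\|$ for $j\ge1$. Then*
$$X_{j+1}\lesssim X_j\quad(j\ge0),\qquad \|\eta^{2k+2}\,t\nabla_{y,t}F_{2k}\|\lesssim X_{2k}\quad(k\ge0).$$

*Proof.* Integrals in this proof are with respect to $dy\,dt$.

*From even to odd.* Let $v=u_k$ and $\zeta=t^{2k}\eta^{2k+1}$. Testing (7) against $t\zeta^2v$ gives
$$\operatorname{Re}\iint t\zeta^2A\nabla_yv\cdot\overline{\nabla_yv}=I-2\operatorname{Re}\iint t\zeta\bar v\,A\nabla_yv\cdot\nabla_y\zeta,\qquad I=\operatorname{Re}\iint t\zeta^2u_{k+1}\bar v .$$
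By (7) and integration by parts in $t$,
$$I=\frac12\iint\zeta\,\partial_t\zeta\,|v|^2\qquad\text{(heat)},$$
$$I=-\iint t\zeta^2|\partial_tv|^2+\iint\zeta\,\partial_t\zeta\,|v|^2-2\operatorname{Re}\iint t\zeta\bar v\,\partial_t\zeta\,\partial_tv\qquad\text{(Poisson)}.$$
Let $D=\nabla_y$ in the heat case and $D=\nabla_{y,t}$ in the Poisson case. Ellipticity and Young's inequality yield
$$\iint t\zeta^2|Dv|^2\lesssim\iint\big(t|\nabla_{y,t}\zeta|^2+\zeta|\partial_t\zeta|\big)|v|^2\lesssim X_{2k}^2.\tag{8}$$
The last step uses $\zeta+t|\nabla_{y,t}\zeta|\lesssim t^{2k}\eta^{2k}$. When $k=0$ it also uses that $\nabla_{y,t}\zeta$ vanishes off $Z$.

Inequality (8) gives $X_{2k+1}\lesssim X_{2k}$.

*From odd to even.* Let $k\ge1$. Test the equation for $u_{k-1}$ against $t^{4k}\eta^{4k}u_k$ and use Cauchy–Schwarz:
$$X_{2k}^2=\iint t^{4k-1}A\nabla_yu_{k-1}\cdot\nabla_y\big(\eta^{4k}\overline{u_k}\big)\lesssim X_{2k-1}(X_{2k+1}+X_{2k})\lesssim X_{2k-1}X_{2k}.$$
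Since $\eta$ has compact support, $X_{2k}$ is finite. Hence $X_{2k}\lesssim X_{2k-1}$.

*The time derivative.* We have $t\partial_tF_{2k}=2kF_{2k}+t^{2k+1}\partial_tu_k$, and the first term is absent when $k=0$. In the Poisson case the second term is controlled by (8). In the heat case it equals $-2F_{2k+2}$, and $X_{2k+2}\lesssim X_{2k}$. ∎

## 4. Atoms from any of the functionals

For a dyadic cube $Q$ of diameter $d_Q$ put
$$W_Q=Q\times[d_Q,2d_Q),\qquad \widehat Q=Q\times(0,2d_Q)=\bigcup_{Q'\subset Q}W_{Q'}.$$
The sets $W_Q$ partition $\mathbb R^{n+1}_+$. An *atom over the dyadic cube $R$* is a scalar or vector function $\alpha$ that vanishes off $\widehat R$ and satisfies
$$\|1_{\widehat Q}\,\alpha\|^2\le|Q|\qquad\text{for every dyadic }Q\subset R .$$
This definition involves neither $w$ nor $p$.

Put $h_0=\mathcal Nu$ and $h_j=\mathcal AF_j$ for $j\ge1$. Thus $h_0,h_1,h_2,h_3,\dots$ are $Nf,\ G_0f,\ S_1f,\ G_1f,\dots$

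**Proposition 2.** *Suppose $h_j\in L^1(w)$ and $2k\ge j$. Let $F=t\nabla_{y,t}F_{2k}$, or let $F=F_{2k}$ with $k\ge1$. Then $F=\sum_\alpha c_\alpha\alpha$ a.e., where the $\alpha$ are countably many disjointly supported atoms over cubes $R_\alpha$, the $c_\alpha$ are positive, and*
$$\sum_\alpha c_\alpha w(R_\alpha)\lesssim\|h_j\|_{L^1(w)}.$$

*Proof.* Write $h=h_j$. For $\nu\in\mathbb Z$ let $\Omega_\nu=\{\mathcal M1_{\{h>2^\nu\}}>4^{-n}/2\}$. These sets decrease in $\nu$, and $w(\Omega_\nu)\lesssim w(\{h>2^\nu\})$ by (a). Hence
$$\sum_\nu2^\nu w(\Omega_\nu)\lesssim\|h\|_{L^1(w)}.\tag{9}$$
We claim that for every dyadic cube $R$ and every $\nu$,
$$\sum_{Q\subset R,\ Q\not\subset\Omega_\nu}\|1_{W_Q}F\|^2\lesssim4^\nu|R|.\tag{10}$$

*The cutoff.* We may assume that $E=R\setminus\Omega_\nu$ is not empty. Fix $\sigma>0$ and put $\delta(y)=\max(\sigma,d(y,E))$, which is $1$-Lipschitz. Let $\theta$ be $1$ on $[0,1]$, $0$ on $[2,\infty)$, and linear in between. Set
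$$\eta(y,t)=\theta\big(\delta(y)/t\big)\,\theta\big(t/(2d_R)\big).$$
Lemma 1 applies with
$$Z=\{(y,t):\ \delta(y)\le2t,\ \ t\le4d_R,\ \text{ and either }t\le\delta(y)\text{ or }t\ge2d_R\}.$$
It gives $\|\eta^{2k+2}F\|\lesssim X_j$. Moreover $\eta=1$ on every $W_Q$ in (10) with $d_Q\ge\sigma$. So (10) follows, on letting $\sigma\to0$, once we show $X_j^2\lesssim4^\nu|R|$ uniformly in $\sigma$.

Let $U=\{(y,t):\delta(y)<3t,\ t\le4d_R\}$, which contains the support of $\eta$. If $(y,t)\in U$, then $B(y,t)\subset B(x,4t)$ for some $x\in E$. Thus $B(y,t)$ lies in a fixed dilate $R^*$ of $R$. Since $x\notin\Omega_\nu$, we also get
$$|B(y,t)\cap\{h\le2^\nu\}|\ge\tfrac12|B(y,t)|\qquad\text{for }(y,t)\in U.\tag{11}$$

*The case $j\ge1$.* By (11) and Fubini's theorem,
$$X_j^2\le\iint_U|F_j|^2\frac{dy\,dt}t\lesssim\int_{R^*\cap\{h\le2^\nu\}}(\mathcal AF_j)^2\,dx\le4^\nu|R^*|.$$

*The case $j=0$.* By (11), each $(y,t)\in U$ lies in a cone $\Gamma(x)$ with $\mathcal Nu(x)\le2^\nu$. Hence $t^{-n}\int_{B(y,t)}|u(z,t)|^2dz\le4^\nu$ on $U$. If $(z,t)\in Z$ and $|y-z|<t/2$, then $(y,t)$ lies in
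$$Z'=\{(y,t)\in U:\ t\le2\delta(y)\text{ or }t\ge2d_R\}.$$
The section of $Z'$ above $y$ is contained in $(\delta(y)/3,2\delta(y)]\cup[2d_R,4d_R]$, so its $dt/t$-measure is at most $\log12$. By Fubini's theorem,
$$X_0^2\lesssim\iint_{Z'}\Big(t^{-n}\int_{B(y,t)}|u(z,t)|^2dz\Big)\frac{dy\,dt}t\lesssim4^\nu|R^*|.$$
This proves (10).

*The decomposition.* For each $\nu$ and each maximal dyadic cube $R\subset\Omega_\nu$ put
$$F_{\nu,R}=F\sum_{Q\subset R,\ Q\not\subset\Omega_{\nu+1}}1_{W_Q}.$$
Every dyadic cube in $\Omega_\nu$ lies in a maximal one, because $w(\Omega_\nu)<\infty$ while the $w$-measures of its ancestors tend to infinity.

If a dyadic cube $Q$ lies in some $\Omega_\nu$, then by (9) there is a largest such $\nu$, so $Q$ occurs in exactly one of these sums. If $Q$ lies in no $\Omega_\nu$, then (10) with $R=Q$ and $\nu\to-\infty$ shows that $F=0$ a.e. on $W_Q$. Hence $F=\sum F_{\nu,R}$, with disjoint supports.

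By (10) at level $\nu+1$, applied to the dyadic subcubes of $R$, the function $F_{\nu,R}$ is $C2^\nu$ times an atom over $R$. Now (9) completes the proof. ∎

**Lemma 3.** *An atom $\alpha$ over $R$ satisfies $\|\mathcal A\alpha\|_b\lesssim|R|^{1/b}$ and $\|\mathcal A\alpha\|_{L^1(w)}\lesssim w(R)$.*

*Proof.* This is Carleson's embedding argument. Let $g\ge0$ and $g_Q=\inf_Q\mathcal Mg$. For $(y,t)\in W_Q$ we have $t^{-n}\int_{B(y,t)}g\lesssim g_Q$. Therefore
$$\int(\mathcal A\alpha)^2g\lesssim\sum_{Q\subset R}g_Q\|1_{W_Q}\alpha\|^2=\int_0^\infty\sum_{Q\subset R,\ g_Q>s}\|1_{W_Q}\alpha\|^2\,ds.$$
Group the cubes in the inner sum under the maximal ones. The atom condition then bounds that sum by $|R\cap\{\mathcal Mg>s\}|$. So
$$\int(\mathcal A\alpha)^2g\lesssim\int_R\mathcal Mg\lesssim|R|^{2/b}\|g\|_{(b/2)'},$$
and the first bound follows by duality. The second follows from (5) and doubling, since $\mathcal A\alpha$ vanishes outside a fixed dilate of $R$. ∎

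**Proof that $\|Tf\|_{L^1(w)}\lesssim\|Nf\|_{L^1(w)}$.** Apply Proposition 2 with $j=0$. Since $\mathcal AF\le\sum c_\alpha\mathcal A\alpha$, Lemma 3 gives the bound for $S_k$ and $\mathcal G_k$. Finally, $G_kf\le\mathcal G_kf$. ∎

## 5. From atoms to molecules

Let $k\ge1$, and let $\Phi$ be a scalar function with $\mathcal V\Phi\in L^p(w)$. Define $\Pi_k\Phi=\int_0^\infty(t^2L)^ke^{-2t^2L}\Phi(t)\frac{dt}t$ weakly, by
$$\langle\Pi_k\Phi,g\rangle=\int_0^\infty\big\langle\Phi(t),(t^2L^*)^ke^{-2t^2L^*}g\big\rangle\frac{dt}t,\qquad g\in L^{p'}(w^{1-p'}).$$
By (4) for $L^*$,
$$\|\Pi_k\Phi\|_{L^p(w)}\lesssim\|\mathcal V\Phi\|_{L^p(w)}.\tag{12}$$
The case $w=1$, $p=2$ defines $\Pi_k\alpha$ for every scalar atom. The two definitions agree when both apply, as one sees by testing with $g\in L^\infty_c$.

Suppose also that $\mathcal V(t^{-2}\Phi)\in L^p(w)$. Then $\langle\Pi_k\Phi,L^*g\rangle=\langle\Pi_{k+1}(t^{-2}\Phi),g\rangle$ for all $g$ in the domain of $L^*$. So $\Pi_k\Phi$ is in the domain of $L$ in $L^p(w)$, and
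$$L\Pi_k\Phi=\Pi_{k+1}(t^{-2}\Phi).\tag{13}$$

**Lemma 4.** *Let $\alpha$ be a scalar atom over $R$, and put $v_\alpha=\mathcal V(e^{-t^2L}\alpha(t))$. For each fixed $k\ge1$ and all $i\ge1$,*
$$\|v_\alpha\|_{L^b(C_i(R))}+\|\Pi_k\alpha\|_{L^b(C_i(R))}\lesssim e^{-c4^i}|R|^{1/b}.$$

*Proof.* Choose $q$ with $p_-(L^*)<q<b'$. Let $g(y,t)$ be bounded with compact support in $\mathbb R^{n+1}_+$. We use in turn Fubini with Cauchy–Schwarz, then (6) for $L^*$, then Lemma 3 with the vector-valued maximal inequality:
$$\Big|\int_0^\infty\langle e^{-t^2L}\alpha(t),g(t)\rangle\frac{dt}t\Big|\lesssim\int\mathcal A\alpha\;\mathcal A\big(e^{-t^2L^*}g(t)\big)\lesssim\|\mathcal A\alpha\|_b\,\|\mathcal V(\mathcal M_qg(t))\|_{b'}\lesssim|R|^{1/b}\|\mathcal Vg\|_{b'}.$$
Thus $\|v_\alpha\|_b\lesssim|R|^{1/b}$. For $g\in L_c^\infty(\mathbb R^n)$, the unweighted case of (4) now gives
$$|\langle\Pi_k\alpha,g\rangle|\le\|v_\alpha\|_b\,\big\|\mathcal V\big((t^2L^*)^ke^{-t^2L^*}g\big)\big\|_{b'}\lesssim|R|^{1/b}\|g\|_{b'}.$$
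This settles $i=1$.

Let $i\ge2$ and let $\ell$ be the side of $R$. For $t<2d_R$, fact (b) bounds the $L^b(C_i(R))$ norms of both $e^{-t^2L}\alpha(t)$ and $(t^2L)^ke^{-2t^2L}\alpha(t)$ by a constant times
$$t^{n/b-n/2}e^{-c4^i\ell^2/t^2}\|\alpha(t)\|_2\lesssim e^{-c'4^i}|R|^{1/b-1/2}\,\frac t\ell\,\|\alpha(t)\|_2 .$$
The function $t\mapsto(t/\ell)\|\alpha(t)\|_2$ vanishes for $t\ge2d_R$. Its norms in $L^1(dt/t)$ and $L^2(dt/t)$ are therefore $\lesssim\|\alpha\|\le|R|^{1/2}$. Since $b\ge2$, Minkowski's inequality finishes the proof. ∎

**Proof that $\|f\|_{\rm mol}\lesssim\|Tf\|_{L^1(w)}$.** Since $\mathcal G_kf\ge G_kf$, we may assume $Tf=h_j\in L^1(w)$. Choose $k\ge1$ with $2k\ge j$, and write $F_{2k}=\sum c_\alpha\alpha$ by Proposition 2.

Calderón's formula gives $f=C_0\Pi_{M+1}F_{2k}$, with a constant $C_0>0$, when $f\in L^2\cap L^p(w)$. By (4) and (12), this identity extends to all $f\in L^p(w)$. The atoms have disjoint supports and $\mathcal VF_{2k}\in L^p(w)$. So (12) and dominated convergence give
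$$f=C_0\sum_\alpha c_\alpha\,\Pi_{M+1}\alpha\qquad\text{in }L^p(w).\tag{14}$$

Fix one of these atoms $\alpha$, over a cube $R$ of side $\ell$. For $0\le s\le M$, the function $(t/\ell)^{2s}\alpha$ is bounded pointwise by $C|\alpha|$. It is therefore a bounded multiple of an atom, and (13) gives
$$(\ell^2L)^{-s}\,\Pi_{M+1}\alpha=\Pi_{M+1-s}\big((t/\ell)^{2s}\alpha\big),\qquad s=0,\dots,M.$$
By Lemma 4 and (5),
$$\big\|1_{C_i(R)}(\ell^2L)^{-s}\,\Pi_{M+1}\alpha\big\|_{L^p(w)}\lesssim e^{-c4^i}w(R_i)^{1/p}.\tag{15}$$
So for $m=\Pi_{M+1}\alpha$, the sum in (2) is $\lesssim\sum_i2^{i\varepsilon}e^{-c4^i}w(R_i)\lesssim w(R)$. Thus $\Pi_{M+1}\alpha$ is $Cw(R)$ times a molecule. By (14),
$$\|f\|_{\rm mol}\lesssim\sum_\alpha c_\alpha w(R_\alpha)\lesssim\|h_j\|_{L^1(w)}.\qquad∎$$

## 6. The maximal functions

Both remaining inequalities in (3) follow from one elementary estimate.

**Lemma 5.** *Let $q\ge1$ and $K>0$ satisfy $K+n/q>nr_w$. For every cube $Q$ of side $\ell$,*
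$$\Big\|\sup_{t>0}\,(1+t/\ell)^{-K}\mathcal E_{q,t}g\Big\|_{L^1(w)}\lesssim\sum_{i\ge1}\int_{2Q_i}\mathcal M_q\big(g1_{C_i(Q)}\big)\,w .$$

*Proof.* By sublinearity we may assume that $g$ is supported in one $C_i(Q)\subset Q_i$. On $2Q_i$ the supremum is $\lesssim\mathcal M_qg$.

A point of $2^{j+1}Q_i\setminus2^jQ_i$, with $j\ge1$, has distance $d\approx2^{i+j}\ell$ from $Q_i$. At such a point the supremum is at most
$$\sup_t\,(\ell/t)^Kt^{-n/q}e^{-d/(qt)}\|g\|_q\lesssim(\ell/d)^Kd^{-n/q}\|g\|_q\lesssim2^{-j(K+n/q)}\inf_{Q_i}\mathcal M_qg .$$
Choose $r>r_w$ with $nr<K+n/q$. Then $w(2^{j+1}Q_i)\lesssim2^{jnr}w(Q_i)$, and we can sum over $j$. ∎

**Proof that $\|N_Hf\|_{L^1(w)}\lesssim\|f\|_{\rm mol}$.** Let $m$ be a molecule for a cube $Q$ of side $\ell$. Put $\tilde m=(\ell^2L)^{-M}m$ and $g=|m|+|\tilde m|$. Then
$$e^{-t^2L}m=(\ell/t)^{2M}(t^2L)^Me^{-t^2L}\tilde m .$$
Apply (6) to the left side when $t\le\ell$ and to the right side when $t>\ell$. This gives
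$$N_Hm\lesssim\sup_t\,(1+t/\ell)^{-2M}\mathcal E_{a,t}g .$$
Lemma 5 applies because $2M+n/a>nr_w$. With Hölder's inequality and the boundedness of $\mathcal M_a$ on $L^p(w)$, it yields
$$\|N_Hm\|_{L^1(w)}\lesssim\sum_iw(Q_i)^{1-1/p}\|g1_{C_i(Q)}\|_{L^p(w)}\le1 .$$
Now let $f=\sum\lambda_lm_l$ in $L^p(w)$. Each $e^{-t^2L}$ is continuous from $L^p(w)$ to $L^2_{\rm loc}$, so $N_Hf\le\sum|\lambda_l|N_Hm_l$. Integrating against $w$ proves the claim. ∎

**Proof that $\|N_Pf\|_{L^1(w)}\lesssim\|N_Hf\|_{L^1(w)}$.** Assume the right side is finite. Apply Proposition 2 to the heat semigroup, with $j=0$ and $k=1$:
$$F_2(\tau)=\tau^2Le^{-\tau^2L}f=\sum_\alpha c_\alpha\alpha(\tau),\qquad \sum_\alpha c_\alpha w(R_\alpha)\lesssim\|N_Hf\|_{L^1(w)}.$$
For a.e. $\tau$ the first series converges in $L^p(w)$, since the supports are disjoint.

We have $\tau\partial_\tau e^{-2\tau^2L}f=-4e^{-\tau^2L}F_2(\tau)$. So subordination gives
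$$u_P(t)-u_H(t)=-4\int_0^\infty\!\!\int_{t/\sqrt2}^{st/\sqrt2}e^{-\tau^2L}F_2(\tau)\,\frac{d\tau}\tau\,d\mu(s).$$
Put $\kappa(s)=\mu((0,s))$ for $s<1$ and $\kappa(s)=\mu((s,\infty))$ for $s\ge1$. Fix $K>nr_w$. Then $\kappa(s)\lesssim\min(s^K,s^{-1})$. Let $\ell_\alpha$ be the side of $R_\alpha$, and recall that $\alpha(\tau)=0$ for $\tau\ge2\sqrt n\,\ell_\alpha$. By Fubini and Cauchy–Schwarz, for each $t$ we have almost everywhere
$$|u_P(t)-u_H(t)|\le4\sum_\alpha c_\alpha\int_0^{2\sqrt n\,\ell_\alpha}\kappa\big(\sqrt2\,\tau/t\big)\,|e^{-\tau^2L}\alpha(\tau)|\frac{d\tau}\tau\lesssim\sum_\alpha c_\alpha(1+t/\ell_\alpha)^{-K}v_\alpha .$$
Consequently
$$N_Pf\le N_Hf+C\sum_\alpha c_\alpha\sup_t\,(1+t/\ell_\alpha)^{-K}\mathcal E_{2,t}v_\alpha .$$
Fix $\alpha$ and write $R=R_\alpha$. Use Lemma 5, then (5) with the boundedness of $\mathcal M_2$ on $L^b$, then Lemma 4. The $L^1(w)$ norm of the supremum is at most a constant times
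$$\sum_iw(R_i)\,|R_i|^{-1/b}\|v_\alpha\|_{L^b(C_i(R))}\lesssim\sum_ie^{-c4^i}w(R_i)\lesssim w(R).$$
Summing over $\alpha$ proves the claim. ∎

## 7. End of the proof

All the inequalities in (3) are now proved. So for fixed $p$, every space in the theorem is the completion, in an equivalent norm, of
$$\mathbb H_p=\{f\in L^p(w):N_Hf\in L^1(w)\},\qquad \|f\|_{\mathbb H_p}=\|N_Hf\|_{L^1(w)}.$$

It remains to compare two exponents $p,\tilde p\in\mathcal W$. Take $b$ so close to $p_+$ that (5) holds for both. Let $f\in\mathbb H_p$, and let $f_J$ be the partial sums of (14). The tails of (14) are molecular representations whose coefficient sums tend to zero. Hence $f_J\to f$ in $\mathbb H_p$.

By Lemma 4 and (5), the case $s=0$ of (15) also holds with $\tilde p$ in place of $p$. So each $\Pi_{M+1}\alpha$ lies in $L^{\tilde p}(w)$, and $f_J\in\mathbb H_p\cap\mathbb H_{\tilde p}$.

Thus $\mathbb H_p\cap\mathbb H_{\tilde p}$ is dense in $\mathbb H_p$, and by symmetry in $\mathbb H_{\tilde p}$. The two norms coincide on it. The identity map on this intersection therefore extends to an isometry between the two completions. This proves the theorem. ∎
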